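\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.05in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\lip}{\mathrm{Lip}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\MM}{\mathbf M}
\newcommand{\one}{\mathbf 1}
\newcommand{\sq}[1]{\Big\|\Big(#1\Big)^{1/2}\Big\|_p}

\begin{document}

\title[Hilbert transforms along planar curves]{Hilbert transforms along variable planar curves: large Lipschitz constants and rougher coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Liu and Yu proved that the truncated Hilbert transform along a non-flat curve $(t,u(x_1,x_2)\gamma(t))$, with $\gamma(1)=1$, is bounded on $L^p$ when $\|u\|_{\lip}\le1/2$. We determine what happens for every Lipschitz bound $L$. For $2<p<\infty$ the best constant is comparable to $\sqrt{\log\log(10+L)}$, and for $1<p\le2$ it is finite exactly when $L\le1$. The upper bounds follow from a theorem that requires no continuity of $u$.
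\end{abstract}

\maketitle

\section{Introduction}

Let $u:\R^2\to\R$ be a Borel function. Let $\gamma$ be an even or odd continuous function on $[-1,1]$, smooth and strictly increasing on $(0,1]$, with $\gamma(0)=0$. Absorbing a constant into $u$, we always normalize $\gamma(1)=1$. We study the operators
\begin{align*}
H_uf(x)&={\rm p.\,v.}\int_{-1}^1f(x_1-t,x_2-u(x)\gamma(t))\,\frac{dt}t,\\
H_u^*f(x)&=\sup_{0<\varepsilon<1}\Big|\int_{\varepsilon<|t|<1}f(x_1-t,x_2-u(x)\gamma(t))\,\frac{dt}t\Big|.
\end{align*}
Throughout the paper, $\gamma$ satisfies the conditions of Liu and Yu \cite{LY}. These require, uniformly for $0<t\le1$, that
\begin{enumerate}
\item[(i)] $|(\gamma'/\gamma'')'(t)|\gtrsim1$;
\item[(ii)] $|t^j\gamma^{(j)}(t)|\gtrsim\gamma(t)$ for $j=1,2$;
\item[(iii)] $|t^j\gamma^{(j)}(t)|\lesssim\gamma(t)$ for $1\le j\le N$, where $N$ is a large absolute constant.
\end{enumerate}
The main theorem of \cite{LY} says that $H_u$ is bounded on $L^p(\R^2)$, $1<p<\infty$, if $\|u\|_{\lip}\le1/2$. Our aim is to remove the smallness assumption, with optimal bounds, and to go below Lipschitz regularity.

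The problem is a curved version of Stein's conjecture, which concerns $\gamma(t)=t$; see Lacey and Li \cite{LL} and Bateman and Thiele \cite{BT}. For lines, the recent preprints of OpenAI \cite{OA} and Long \cite{Lo} give bounds for $p=2$ and for $2\le p<\infty$, respectively. There too the length of integration is limited by the reciprocal of the Lipschitz constant. We do not use these results.

Let $C_p(L)$ be the supremum of $\|H_u\|_{p\to p}$ over all $u$ with $\|u\|_{\lip}\le L$. Let $C_p^*(L)$ be the supremum of $\|H_u^*\|_{p\to p}$ over the larger class of Borel functions with $\|u(x_1,\cdot)\|_{\lip}\le L$ for every $x_1$. Thus $C_p(L)\le C_p^*(L)$.

\begin{theorem}\label{main}
Let $\gamma$ satisfy {\rm(i)--(iii)}.
\begin{enumerate}
\item[\rm(a)] If $2<p<\infty$, then for every $L\ge0$,
$$C_p(L)\simeq C_p^*(L)\simeq\sqrt{\log\log(10+L)}.$$
\item[\rm(b)] If $1<p\le2$, then $C_p^*(1)<\infty$. For every $L>1$ there is a function $u$ with $\|u\|_{\lip}\le L$ such that $H_u$ is unbounded on $L^p$.
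\end{enumerate}
\end{theorem}

To state the general upper bound we attach three quantities to $u$. The first is a truncated BMO norm of $\log|u|$ on vertical lines:
$$\cB(u)=\sup_{x_1}\,\sup_I\,\inf_{c\in\R}\frac1{|I|}\int_I\big|\log\big(|u(x_1,y)|+|I|\big)-c\big|\,dy,$$
where $I$ runs over bounded intervals. For the second, call an interval a \emph{$\lambda$-crossing} of $u(x_1,\cdot)$ if it contains both a point where $|u|\le\lambda$ and a point where $|u|\ge2\lambda$. Let $\cN(u)$ be the supremum, over $x_1\in\R$ and $\lambda>0$, of the number of disjoint $\lambda$-crossings that fit in an interval of length $\lambda$. If $\|u(x_1,\cdot)\|_{\lip}\le L$ for all $x_1$, the definitions give
\begin{equation}\label{lipBN}
\cB(u)\le\log(1+L),\qquad\cN(u)\le L.
\end{equation}
The third quantity involves only positive averages at one scale at a time:
$$\cA_q(u)=\sup_{0<\varrho\le1}\|A_{u,\varrho}\|_{q\to q},\qquad A_{u,\varrho}f(x)=\frac1{2\varrho}\int_{-\varrho}^{\varrho}f(x_1-t,x_2-u(x)\gamma(t))\,dt.$$

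\begin{theorem}\label{general}
Let $u$ be a Borel function. Assume either that $2<p<\infty$, or that $1\le q<p\le2$ and $\cA_q(u)<\infty$.
\begin{enumerate}
\item[\rm(a)] We have $\|H_u^*f\|_p\lesssim\sqrt{\log(2+\cB(u))}\,\|f\|_p$.
\item[\rm(b)] If $\gamma$ is even, or if $t\gamma'(t)/\gamma(t)$ has bounded variation on $(0,1]$, then also
$$\|H_u^*f\|_p\lesssim\sqrt{\log\log(10+\cN(u))}\,\|f\|_p.$$
\end{enumerate}
The constants depend only on $\gamma$ and $p$ and, when $p\le2$, on $q$ and an upper bound for $\cA_q(u)$.
\end{theorem}

By \eqref{lipBN} and Theorem \ref{main}, both growth rates are optimal for $p>2$.

\begin{corollary}\label{cor}
Let $u$ be a Borel function.
\begin{enumerate}
\item[\rm(a)] Suppose that curves issuing from the same vertical line do not meet, that is, $x_2\mapsto x_2-u(x)\gamma(t)$ is injective for all $x_1$ and $|t|<1$. Then $\|H_u^*\|_{p\to p}\lesssim1$ for all $1<p<\infty$.
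\item[\rm(b)] Suppose that $u$ is continuous in $x_2$ and satisfies the Zygmund condition
$$|u(x_1,x_2+h)+u(x_1,x_2-h)-2u(x)|\le L|h|.$$
Then $\|H_u^*\|_{p\to p}\lesssim\sqrt{\log\log(10+L)}$ for $2<p<\infty$.
\item[\rm(c)] Let $\gamma(t)=|t|^\kappa$ or ${\rm sgn}(t)|t|^\kappa$, with $0<\kappa\ne1$, and let $H_{u,\infty}$ be the transform with $t$ running over $\R$. If $2<p<\infty$ and each $u(x_1,\cdot)$ has at most $d$ monotone pieces, then $\|H_{u,\infty}\|_{p\to p}\lesssim\sqrt{\log\log(10+d)}$. If $\gamma$ is even and $u$ is nonincreasing in $x_2$, then $H_{u,\infty}$ is bounded for all $1<p<\infty$.
\item[\rm(d)] Let $\cB(u)<\infty$ and $1\le q<2$. Then $H_u$ is bounded on $L^p$ for all $q<p<\infty$ if and only if $\cA_p(u)<\infty$ for all these $p$.
\end{enumerate}
\end{corollary}

\begin{remark}
For even $\gamma$, the hypothesis of Corollary \ref{cor}(a) is the one-sided condition $u(x_1,z)-u(x_1,y)\le z-y$ for $y<z$. It allows a dense set of jumps. On the other hand, the Zygmund condition in (b) cannot be replaced by a H\"older condition. Indeed, passing from $u$ to $\varepsilon u(x_1,x_2/\varepsilon)$ preserves $\|H_u\|_{p\to p}$, and it makes the examples of Lemma \ref{lower} arbitrarily small in $C^\theta$ for every $\theta<1$.
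\end{remark}

\begin{remark}
For $p>2$, the bound $C_p(L)\lesssim\log(2+L)$ can be obtained from \cite{LY,LSY} by treating the scales $|\gamma(t)|\gtrsim1/L$ one at a time. The point of Theorem \ref{main}(a) is the exact order. The hypotheses of Theorem \ref{general} are sufficient conditions; we do not characterize all Borel functions $u$ for which $H_u$ is bounded.
\end{remark}

We next describe the closest earlier results for curves. The case of constant $u$ is classical; see \cite{SW}. For measurable $u=u(x_1)$ and homogeneous $\gamma$, Guo, Hickman, Lie and Roos \cite{GHLR} proved that $H_{u,\infty}$ is bounded for $1<p<\infty$. For $u$ depending on both variables, with small Lipschitz norm, the homogeneous case of \cite{LY} is due to Di Plinio, Guo, Thiele and Zorin-Kranich \cite{DGTZ}. The maximal function for general $\gamma$ was treated by Liu, Song and Yu \cite{LSY}.

For homogeneous curves and $p>2$, Guo, Roos, Seeger and Yung \cite{GRSY} showed that the supremum of $|H_{b,\infty}f|$ over constants $b\in U$ has norm of order $\sqrt{\log\mathfrak N(U)}$, where $\mathfrak N(U)-1$ counts the intervals $[2^n,2^{n+1}]$ that meet $U$. For the range of a Lipschitz function this count is in general infinite. Lipschitz linearizations of related lacunary operators were studied by Guo and Thiele \cite{GT} and by Saari and Thiele \cite{ST}.

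From \cite{GRSY} we take the splitting into an oscillatory and a non-oscillatory part, and the use of the Chang--Wilson--Wolff inequality \cite{CWW} in the manner of Grafakos, Honz\'ik and Seeger \cite{GHS}. There are two new ingredients. The first is a treatment of the non-oscillatory part that allows infinitely many dyadic values of $u$ and uses only their local arrangement (Lemmas \ref{select} and \ref{modelN}). It replaces the Lipschitz diagonalization of \cite{DGTZ}, on which \cite{LY} relies. The second is a bound for the oscillatory part when $p\le2$ that needs only $\cA_q(u)<\infty$ (Lemma \ref{osc}). Our lower bound is a quantitative form of Karagulyan's construction \cite{Ka}, which was adapted to homogeneous curves in \cite{GRSY}.

Section 2 collects estimates for $\gamma$, and Section 3 contains the martingale inequalities. Section 4 treats the oscillatory part. In Section 5 we prove the results above, subject to three lemmas whose proofs occupy Sections 6, 7 and 8.

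Implicit constants, and constants named $c,C,\delta>0$, may depend on the parameters listed in Theorem \ref{general}. We take $f$ to be a Schwartz function. We write $M_i$ and $\mathsf H_i$ for the Hardy--Littlewood maximal operator and the maximally truncated Hilbert transform in $x_i$. When working in $L^p$ we fix $1<r<\min(p,p')$ and put $M_{(r)}g=(M_2|g|^r)^{1/r}$. The symbol $\MM$ denotes a composition of boundedly many of $M_1,M_2,M_{(r)}$. Both $\MM$ and $\mathsf H_i$ are bounded on $L^p(\ell^2)$. For standard tools we refer to \cite{St}.

\section{Estimates for the curve $\gamma$}

We first extend $\gamma$. The function $g=\gamma'/\gamma''$ satisfies $|g(t)|\simeq t$ and $g'\ne0$ on $(0,1]$, so $g$ and $g'$ have the same constant sign. Extend $g$ smoothly to $(0,\infty)$, with $g'\neq0$ everywhere and $|g'|=3$ for large $t$, and solve $\gamma''=\gamma'/g$. Then $\gamma(t)\to\infty$, and (i)--(iii) hold on every bounded interval $(0,T]$. We keep the parity of $\gamma$ and use only the range $|\gamma|\le4$. In that range $\alpha\le t\gamma'/\gamma\le\beta$ for some $\alpha,\beta>0$, whence
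\begin{equation}\label{power}
(t/t')^\alpha\le\gamma(t)/\gamma(t')\le(t/t')^\beta,\qquad0<t'\le t.
\end{equation}
For $j\ge0$ define $t_j>0$ by $\gamma(t_j)=2^{-j}$, and put $\gamma_j(t)=2^j\gamma(t_jt)$. Then $2^{1/\beta}\le t_j/t_{j+1}\le2^{1/\alpha}$. On $\{1/4\le|\gamma_j|\le4\}$ we have, uniformly in $j$,
\begin{equation}\label{uniform}
|t|\simeq|\gamma_j'|\simeq|\gamma_j''|\simeq1,\qquad|(\gamma_j'/\gamma_j'')'|\gtrsim1,\qquad|\gamma_j^{(k)}|\lesssim1\quad(k\le N).
\end{equation}

We use the local smoothing theorem of Mockenhaupt, Seeger and Sogge \cite{MSS} in the following form; see also \cite{BHS}. Let $\mathfrak a(s,\xi)$ be smooth and supported in a fixed compact subset of $\R\times(\R^2\setminus0)$. On a neighbourhood of fixed size of its support, let $\Psi(s,\xi)$ be smooth, real and homogeneous of degree one in $\xi$, with $|\partial_{\xi\xi}^2\partial_s\Psi|\ge c$. Then, for an absolute $\delta>0$ and all $\lambda\ge1$,
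\begin{equation}\label{MSS}
\|e^{i\Psi(s,D)}\mathfrak a(s,D/\lambda)f\|_{L^6(\R^3)}\le C\lambda^{1/3-\delta}\|f\|_6.
\end{equation}
Here $C$ depends only on $c$ and on bounds for finitely many derivatives of $\Psi$ and $\mathfrak a$. Put $\Sigma=\{s:1/8\le|s|\le2\}$.

\begin{lemma}\label{smoothing}
Let $h$ be supported in $\{1/2\le|\gamma_j|\le2\}$ with $\|h\|_{C^N}\lesssim1$, and let
$$\sigma(a,b)=\int e^{-i(at+b\gamma_j(t))}h(t)\,dt.$$
The following hold uniformly in $j\ge0$.
\begin{enumerate}
\item[\rm(a)] $|\partial^\nu\sigma(a,b)|\lesssim_\nu(1+|a|+|b|)^{-1/2}$. Outside a fixed region $|a|\simeq|b|$, the exponent can be replaced by $-100$.
\item[\rm(b)] Let $\chi\in C_c^\infty((\R\setminus0)^2)$, $l\ge1$ and $m_s(\xi)=\sigma(\xi_1,s\xi_2)\chi(2^{-l}\xi)$. For $2<p<\infty$,
$$\Big(\int_\Sigma\|m_s(D)f\|_p^p\,ds\Big)^{1/p}\lesssim2^{-l/p-\delta l}\|f\|_p.$$
\end{enumerate}
\end{lemma}

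\begin{proof}
Part (a) follows from \eqref{uniform}, van der Corput's lemma and integration by parts.

For (b) we argue as in \cite{LSY,LY}. The estimate holds with $\delta=0$ for $p=2$ and $p=\infty$, so by interpolation we may take $p=6$. Cut $h$, $\chi$ and $\Sigma$ into $O(1)$ small pieces. If $|\xi_1+s\xi_2\gamma_j'(t)|\gtrsim2^l$ on a piece, integration by parts makes it negligible. Otherwise there is a nondegenerate critical point $t_c$ nearby, given by $\xi_1+s\xi_2\gamma_j'(t_c)=0$. By stationary phase, the piece equals $2^{-l/2}e^{-i\Psi}\mathfrak a(s,2^{-l}\xi)$ with uniform bounds on $\mathfrak a$, where $\Psi=\xi_1t_c+s\xi_2\gamma_j(t_c)$. Now $\partial_s\Psi=\xi_2\gamma_j(t_c)$, and
$$\partial_{\xi_1}^2\partial_s\Psi=\frac{(\gamma_j'/\gamma_j'')'(t_c)}{s^2\xi_2\gamma_j''(t_c)}.$$
By \eqref{uniform} we may apply \eqref{MSS}, which gives the bound $2^{-l/6-\delta l}$.
\end{proof}

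Fix an even $\varphi\in C_c^\infty((-2,2))$, nonincreasing on $[0,\infty)$ and equal to $1$ on $[-1,1]$. Put $\psi(y)=\varphi(y)-\varphi(2y)$, $P_k=\psi(2^{-k}D_2)$ and $P_{\le k}=\varphi(2^{-k}D_2)$. Let $\tilde\psi\in C_c^\infty(\R\setminus0)$ equal $1$ for $C_0^{-1}\le|y|\le C_0$, where $C_0$ is large. Set $f_{j,k}^l=\tilde\psi(2^{-l}t_jD_1)P_kf$. Since $(t_j)$ is lacunary, the two-parameter Littlewood--Paley inequality gives
\begin{equation}\label{LP}
\sq{\sum_{j\ge0,\,k\in\Z}|f_{j,k}^l|^2}\lesssim\|f\|_p,\qquad1<p<\infty,
\end{equation}
uniformly in $l\in\Z$. For $b\in\R$ let
$$T_j^bf(x)=\int f(x_1-t,x_2-b\gamma(t))\,\psi(2^j\gamma(t))\,\frac{dt}t,$$
and let $A_j^b$ be the same operator with $dt/|t|$. A superscript $u$ means that we take $b=u(x)$.

Let $\sigma_j$ be the function of Lemma \ref{smoothing} with $h(t)=\psi(\gamma_j(t))/t$. For $n\in\Z$ and $s\in\Sigma$, the multiplier of $T_j^{s2^n}$ is $\sigma_j(a,s\eta)$, where $(a,\eta)=(t_j\xi_1,2^{n-j}\xi_2)$. Hence
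\begin{equation}\label{dec}
T_j^{s2^n}f=\sigma_{j,s}^0(t_jD_1,2^{n-j}D_2)f+\sum_{l\ge1}T_j^{s2^n}f^l_{j,j-n+l},
\end{equation}
where
$$\sigma_{j,s}^0(a,\eta)=\sigma_j(a,s\eta)\Big(1-\sum_{l\ge1}\tilde\psi(2^{-l}a)\psi(2^{-l}\eta)\Big).$$
By Lemma \ref{smoothing}(a), the functions $\sigma_{j,s}^0$ and $\partial_s\sigma_{j,s}^0$ and their derivatives in $(a,\eta)$ are $O((1+|a|+|\eta|)^{-99})$. In particular, the first term of \eqref{dec} is $O(\MM f)$. The same decomposition holds for $A_j^{s2^n}$.

\section{Dyadic martingales}

In this section all functions are defined on $\R$. Later we apply the results in the variable $x_2$ and use Fubini's theorem. Let $E_i$ be the conditional expectation for the dyadic intervals of length $2^{-i}$, and put
$$\Delta_i=E_{i+1}-E_i,\qquad E^*Y=\sup_i|E_iY|,\qquad\cS Y=\Big(\sum_i|\Delta_iY|^2\Big)^{1/2}.$$
Note that $|\Delta_iY|$ is constant on dyadic intervals of length $2^{-i}$. We use the following inequality from \cite{CWW}. If $Y$ is supported in a dyadic interval $I$, has mean zero, and satisfies $\cS Y\le2\lambda$, then
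\begin{equation}\label{CWW}
|\{E^*Y>\tau\lambda\}|\le Ce^{-c\tau^2}|I|,\qquad\tau>0.
\end{equation}
For a sequence $F=(F_k)_{k\in\Z}$ of Schwartz functions with finitely many nonzero terms, define
$$F^*=\sup_i\Big|\sum_{k\le i}F_k\Big|,\qquad b_k(F)=\sum_{l\in\Z}2^{|l|/2}M_{(r)}P_{k+l}F_k,\qquad G(F)=\Big(\sum_kb_k(F)^2\Big)^{1/2}.$$
If $F_k$ has spectrum in $\{|\xi|\simeq2^k\}$, then $b_k(F)\lesssim\MM F_k$. The next lemma is essentially contained in \cite{GHS}.

\begin{lemma}\label{compare}
For $Y=\sum_kF_k$ we have
$$\Big|E_iY-\sum_{k\le i}F_k\Big|+|\Delta_iY|\lesssim\sum_k2^{-|i-k|/r'}b_k(F).$$
In particular, $\cS Y\lesssim G(F)$ and $F^*\le E^*Y+CG(F)$.
\end{lemma}

\begin{proof}
Let $g$ have spectrum in $\{|\xi|\simeq2^\kappa\}$, and let $I\ni y$ be dyadic of length $2^{-i}$. If $\kappa\le i$, then $\sup_I|g'|\lesssim2^\kappa M_{(r)}g(y)$. If $\kappa>i$, write $g=2^{-\kappa}(\theta_\kappa*g)'$, where $\theta_\kappa=2^\kappa\theta(2^\kappa\cdot)$ and $\theta$ is a Schwartz function. H\"older's inequality gives $\sup_I|\theta_\kappa*g|\lesssim2^{(\kappa-i)/r}M_{(r)}g(y)$. In both cases
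$$|E_ig-\one_{\kappa\le i}\,g|\lesssim2^{-|i-\kappa|/r'}M_{(r)}g.$$
Apply this to $g=P_{k+l}F_k$ and sum in $k$ and $l$. Here we use that $1/r'<1/2$, and that $\one_{k+l\le i}\ne\one_{k\le i}$ forces $|i-k|\le|l|$. This bounds the first term. The bound for $\Delta_iY$ follows by subtraction, since $|F_{i+1}|\le b_{i+1}(F)$.
\end{proof}

The following standard stopping construction will be used twice. Let $a_i\ge0$ be constant on dyadic intervals of length $2^{-i}$, with $\sup a_i=O(2^i)$ as $i\to-\infty$. Put $S_i=(\sum_{i'\le i}a_{i'}^2)^{1/2}$ and $S=\sup_iS_i$. For $\lambda\in2^\Z$, let $\mathcal I_\lambda$ consist of the maximal dyadic intervals $I$ such that $S_i>\lambda$ on $I$, where $|I|=2^{-i}$. These intervals partition $\{S>\lambda\}$. If $Y\in L^1$ and $|\Delta_iY|\le a_i$, set
$$Y_\lambda=\sum_i\one_{\{\lambda<S_i\le2\lambda\}}\Delta_iY.$$
Then $E^*Y\le\sum_\lambda E^*Y_\lambda$, and $E^*Y_\lambda$ vanishes off $\{S>\lambda\}$. Moreover, \eqref{CWW} applies to $\one_IY_\lambda$ for each $I\in\mathcal I_\lambda$.

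Suppose that $Z_\lambda\ge0$ vanishes off $\{S>\lambda\}$ and satisfies $\|Z_\lambda\|_{L^{r'}(I)}\le\kappa\lambda|I|^{1/r'}$ for $I\in\mathcal I_\lambda$. By H\"older's inequality on each $I$, for every $w\ge0$,
\begin{equation}\label{sum}
\int\sum_\lambda Z_\lambda\,w\le\kappa\sum_\lambda\lambda\int_{\{S>\lambda\}}M_{(r)}w\le2\kappa\int S\,M_{(r)}w.
\end{equation}

\begin{lemma}\label{remainder}
Let $1<p<\infty$ and $K\ge1$. For a countable family $Y_\nu\in L^1$, the functions $R_\nu=(E^*Y_\nu-2K\cS Y_\nu)_+$ satisfy
$$\sq{\sum_\nu R_\nu^2}\lesssim e^{-cK^2}\sq{\sum_\nu(\cS Y_\nu)^2}.$$
Consequently, for a countable family of sequences $F^\nu$, there are functions $R_\nu\ge0$ with
\begin{equation}\label{key}
(F^\nu)^*\le CKG(F^\nu)+R_\nu,\qquad\sq{\sum_\nu R_\nu^2}\lesssim e^{-cK^2}\sq{\sum_\nu G(F^\nu)^2}.
\end{equation}
\end{lemma}

\begin{proof}
For $Y=Y_\nu$, take $a_i=|\Delta_iY|$ and $Z_\lambda=(E^*Y_\lambda-K\lambda)_+$. Then $R_\nu\le\sum_\lambda Z_\lambda$. By \eqref{CWW} we may use \eqref{sum} with $\kappa=Ce^{-cK^2}$. Thus
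$$\int R_\nu w_\nu\lesssim e^{-cK^2}\int\cS Y_\nu\,M_{(r)}w_\nu.$$
Sum in $\nu$, and use duality and the boundedness of $M_{(r)}$ on $L^{p'}(\ell^2)$. The second assertion follows by Lemma \ref{compare}.
\end{proof}

In the next lemma each point selects one martingale from an infinite family.

\begin{lemma}\label{select}
Let $v:\R\to\Z\cup\{-\infty\}$ be measurable, and put $v_I=\max(v,\log_2|I|)$. Suppose that $\inf_c\int_I|v_I-c|\le B|I|$ for all dyadic intervals $I$, where $B\ge2$. Given $Y^n\in L^1$ for $n\in\Z$, define
$$Z(y)=\sup_{i\ge-n}|(E_i-E_{-n})Y^n(y)|\quad\text{if }v(y)=n\in\Z,$$
and $Z(y)=0$ if $v(y)=-\infty$. Then, for $1<p<\infty$,
$$\|Z\|_p\lesssim\sqrt{\log B}\,\sq{\sum_i\sup_n|\Delta_iY^n|^2}.$$
\end{lemma}

\begin{proof}
By monotone convergence we may assume that only finitely many $Y^n$ are nonzero. Subtracting $E_{-n}Y^n$, we may also assume that $\Delta_iY^n=0$ for $i<-n$. Use the stopping construction with $a_i=\sup_n|\Delta_iY^n|$. Let $Z_\lambda=E^*Y_\lambda^n$ on $\Omega_n=\{v=n\}$, and $Z_\lambda=0$ where $v=-\infty$. Then $Z\le\sum_\lambda Z_\lambda$. It suffices to prove, for $I\in\mathcal I_\lambda$ and $\tau$ larger than an absolute constant, that
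\begin{equation}\label{tail}
|\{y\in I:Z_\lambda(y)>2\tau\lambda\}|\lesssim B\tau^2e^{-c\tau^2}|I|.
\end{equation}
Indeed, \eqref{sum} then holds with $\kappa\simeq\sqrt{\log B}$, and the lemma follows by duality.

Put $m=\lceil B\tau^2\rceil$. Write $\one_IY_\lambda^n=X^n+W^n$, where $X^n$ contains the martingale differences with $-n\le i<m-n$, and $W^n$ those with $i\ge m-n$. Each $i$ occurs in at most $m$ of the $X^n$. Therefore $\cS X^n\le2\lambda$ and $\sum_n(\cS X^n)^2\le4m\lambda^2\one_I$. Lemma \ref{remainder}, with $p=2$ and $K=\tau/8$, yields
\begin{equation}\label{head}
|\{\sup_nE^*X^n>\tau\lambda\}|\lesssim me^{-c\tau^2}|I|.
\end{equation}

To treat $W^n$, put $\tilde\Omega_n=\{|v-n|<m\}$. For dyadic $J'\subset J$ we have $v_J=\max(v_{J'},\log_2|J|)$. Hence $v_J$ has dyadic BMO norm $O(B)$ on $J$. By the John--Nirenberg inequality there are constants $c_J$ such that
$$|\{y\in J:|v_J-c_J|\ge m/2\}|<\epsilon|J|,\qquad\epsilon:=Ce^{-c\tau^2}\le1/2.$$
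We claim that for every dyadic $J$ with $|J|\le2^{n-m}$,
\begin{equation}\label{dense}
|\Omega_n\cap J|\ge\epsilon|J|\quad\Longrightarrow\quad|\tilde\Omega_n\cap J|\ge|J|/2.
\end{equation}
In fact $v_J=n$ on $\Omega_n$, so the hypothesis gives $|n-c_J|<m/2$. Thus $|v_J-n|<m$ on at least half of $J$. At these points $v_J>n-m\ge\log_2|J|$, so $v_J=v$. This proves \eqref{dense}.

For each $n$, partition $I$ into dyadic intervals $J$ of length $\min(|I|,2^{n-m})$. We show that
\begin{equation}\label{onJ}
|\{y\in\Omega_n\cap J:E^*W^n(y)>\tau\lambda\}|\lesssim e^{-c\tau^2}|\tilde\Omega_n\cap J|.
\end{equation}
If $|\Omega_n\cap J|\ge\epsilon|J|$, apply \eqref{CWW} to $\one_JW^n$ and use \eqref{dense}. Otherwise, consider the maximal dyadic $J'\subset J$ in which $\Omega_n$ has density at least $\epsilon$. They cover almost all of $\Omega_n\cap J$, and the density in each is at most $2\epsilon$. By \eqref{dense},
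$$|\Omega_n\cap J|\le2\epsilon\sum|J'|\le4\epsilon|\tilde\Omega_n\cap J|,$$
which again gives \eqref{onJ}. Each point lies in fewer than $2m$ of the sets $\tilde\Omega_n$. Summing \eqref{onJ} in $J$ and $n$, and adding \eqref{head}, we obtain \eqref{tail}.
\end{proof}

\section{Vector valued estimates for the oscillatory part}

A \emph{representation} of $u$ is a measurable choice of $v_x\in\Z$ and $s_x\in\Sigma$ such that $u(x)=s_x2^{v_x}$ almost everywhere on $\{u\ne0\}$. Expressions involving $v_x$ are taken to be zero on $\{u=0\}$. In this section the representation is arbitrary. From now on we restrict to $j\le J_0$. No bound depends on $J_0$, so the restriction is removed by monotone convergence.

If a sequence $F(s)$ depends smoothly on $s$, then for every interval $\Sigma'\ni s_0$,
\begin{equation}\label{sob}
F(s_0)^*\le\frac1{|\Sigma'|}\int_{\Sigma'}F(s)^*\,ds+\int_{\Sigma'}(\partial_sF(s))^*\,ds.
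\end{equation}
For $l\ge1$, let $F^{l,n,s}$ be the sequence whose entry at $k=j-n+l$ is $T_j^{s2^n}f_{j,k}^l$, for $1\le j\le J_0$. Define
$$O_lf(x)=(F^{l,v_x,s_x})^*(x).$$
For homogeneous curves, a version of the next lemma is proved in \cite{GRSY} by Seeger's method \cite{Se}. We use a martingale inequality instead, which needs no group of dilations.

\begin{lemma}\label{large}
For $2<p<\infty$ we have $\|\sup_{n\in\Z,\,s\in\Sigma}(F^{l,n,s})^*\|_p\lesssim2^{-\delta l}\|f\|_p$. The same holds with $A_j$ in place of $T_j$ and with $j=0$ included.
\end{lemma}

\begin{proof}
Fix $n$ and $s$, and write $f_j=f^l_{j,j-n+l}$ and $g_j=T_j^{s2^n}f_j$. Let $\omega(x)=(1+|x|^2)^{-2}$. For $i\ge0$, let $\omega_{j,i}$ be the function $\omega(2^ix_1/t_j,2^{i+j-n}x_2)$ normalized in $L^1$.

After rescaling, $g_j$ is obtained from $f_j$ by a multiplier $m_s$ as in Lemma \ref{smoothing}. Its derivatives of order at most two are $O(2^{-l/2})$. Multiplication by $m_s$ therefore has norm $O(2^{-l/2})$ on the Sobolev space $H^2$, and by duality on $H^{-2}$. Equivalently, $m_s(D)$ has this norm on $L^2(\omega)$. By translation invariance,
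\begin{equation}\label{localL2}
\omega_{j,0}*|g_j|^2\lesssim2^{-l}\,\omega_{j,0}*|f_j|^2.
\end{equation}

Let $\mathcal F_j$ be generated by the dyadic rectangles of size $2^{\lfloor\log_2t_j\rfloor}\times2^{n-j}$. Put $d=\lceil\max(1,\beta)l\rceil$, so that $t_{j+d}\le2^{-l}t_j$. Let $z_j(x)$ be the supremum of $|g_j|^2$ over the atom of $\mathcal F_{j+d}$ containing $x$. The Fourier support of $g_j$ gives $z_j\lesssim\omega_{j,l}*|g_j|^2$. Since $\omega_{j,0}*\omega_{j,l}\lesssim\omega_{j,0}$, we obtain from this and \eqref{localL2} that
\begin{equation}\label{zj}
\|z_j\|_{p/2}\lesssim\|g_j\|_p^2,\qquad\mathbb E(z_j|\mathcal F_j)\lesssim2^{-l}\omega_{j,0}*|f_j|^2.
\end{equation}

Restrict $j$ to one residue class modulo $d$. Put $\mu=p/2$, $Z=\sum z_j$ and $Z_j=\sum_{j'<j}z_{j'}$. Then $Z_j$ is $\mathcal F_j$-measurable and $Z^\mu\lesssim\sum z_j^\mu+\sum z_jZ_j^{\mu-1}$. Integrating and using H\"older's inequality, we obtain the following inequality of Burkholder--Rosenthal type \cite{Bu}:
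$$\|Z\|_\mu\lesssim\Big(\sum\|z_j\|_\mu^\mu\Big)^{1/\mu}+\Big\|\sum\mathbb E(z_j|\mathcal F_j)\Big\|_\mu.$$
Also $\|\sum\omega_{j,0}*|f_j|^2\|_\mu\lesssim\|\sum|f_j|^2\|_\mu$, by duality and the boundedness of $M_1M_2$. Insert \eqref{zj}, sum over the residue classes, and use \eqref{key} with $K=1$. The result is
$$\|(F^{l,n,s})^*\|_p\lesssim\sq{\sum_j|g_j|^2}\lesssim\sqrt l\Big(\sum_j\|g_j\|_p^p\Big)^{1/p}+\sqrt l\,2^{-l/2}\sq{\sum_j|f_j|^2}.$$
Take $p$th powers, integrate in $s$, and sum in $n$. Since $p>2$, Lemma \ref{smoothing}(b), the inclusion $\ell^2\subset\ell^p$ and \eqref{LP} give
$$\Big(\sum_n\int_\Sigma\|(F^{l,n,s})^*\|_p^p\,ds\Big)^{1/p}\lesssim2^{-l/p-\delta l}\|f\|_p.$$
The multipliers of $2^{-l}\partial_sF^{l,n,s}$ are also of the form in Lemma \ref{smoothing}(b), so that sequence obeys the same bound. Now apply \eqref{sob} with $|\Sigma'|=2^{-l}$ and H\"older's inequality, which costs a factor $2^{l/p}$. The proof for $A_j$ is identical.
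\end{proof}

Let $\cM_uf=\sup_{0<\varrho\le1}A_{u,\varrho}|f|$. The next proof uses the bootstrap of Nagel, Stein and Wainger \cite{NSW}; compare \cite{GHLR,LSY}.

\begin{lemma}\label{boot}
Let $p$ and $u$ be as in Theorem \ref{general}. Then $\|\cM_uf\|_p\lesssim\|f\|_p$. If $p\le2$, then also
\begin{equation}\label{vv}
\sq{\sum_{j\ge1,\,k}|A_j^ug_{j,k}|^2}\lesssim\sq{\sum_{j,k}|g_{j,k}|^2}.
\end{equation}
\end{lemma}

\begin{proof}
It suffices to bound $\cM_u$ on smooth $f\ge0$. Monotone convergence then extends the bound to lower semicontinuous functions, and majorization extends it to Borel functions. For $f\ge0$ we have
$$\sup_{j\ge1}A_j^uf\lesssim\cM_uf\lesssim\min\Big(\sup_{j\ge0}A_j^uf,\ A_{u,1}f+\sup_{j\ge1}A_j^uf\Big).$$
By \eqref{dec}, $A_j^uf\lesssim\MM f+\sum_l|A_j^uf^l_{j,j-v_x+l}|$. So the case $p>2$ follows from Lemma \ref{large}.

Now let $\cA_q(u)<\infty$ with $q<2$. Then $A_{u,1}$ is bounded on $L^p$ for $p\ge q$. Suppose that $\cM_u$ is bounded on $L^{p_1}$ for some $q<p_1\le\infty$. The map $(g_{j,k})\mapsto(A_j^ug_{j,k})$, $j\ge1$, is bounded on $L^q(\ell^q)$ and on $L^{p_1}(\ell^\infty)$. By interpolation, \eqref{vv} holds at the exponent $p_2>q$ given by
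$$\frac1{p_2}=\frac12+\Big(1-\frac q2\Big)\frac1{p_1}.$$
By \eqref{LP}, the operators $f\mapsto\sup_{j\ge1}|A_j^uf^l_{j,j-v_x+l}|$ are then bounded on $L^{p_2}$ uniformly in $l$. Interpolating with Lemma \ref{large} and summing in $l$, we find that $\cM_u$ is bounded for all exponents greater than $p_2$.

The map $1/p_1\mapsto1/p_2$ is a contraction with fixed point $1/q$. Iterating from $p_1=\infty$, we obtain the maximal bound for every exponent greater than $q$. Finally, each $p\in(q,2]$ equals $p_2$ for some $p_1\in(q,\infty]$, which gives \eqref{vv}.
\end{proof}

\begin{lemma}\label{osc}
Let $p$ and $u$ be as in Theorem \ref{general}. Then $\|O_lf\|_p\lesssim2^{-\delta l}\|f\|_p$.
\end{lemma}

\begin{proof}
By Lemma \ref{large} and interpolation, it suffices to prove $\|O_lf\|_p\lesssim\sqrt l\,\|f\|_p$ for all $q<p\le2$. Write $F^{n,s}=F^{l,n,s}$ and $k=j-n+l$. The operator $T_j^{s2^n}$ translates $f^l_{j,k}$ by $O(2^l)$ wavelengths in each variable. Hence $|\partial_s^\mu T_j^{s2^n}f^l_{j,k}|\lesssim2^{(2+\mu)l}\MM f^l_{j,k}$, and \eqref{LP} gives
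\begin{equation}\label{crude}
\sq{\sum_nG(\partial_s^\mu F^{n,s})^2}\lesssim2^{4l}\|f\|_p,\qquad\mu=0,1,2.
\end{equation}
Apply \eqref{sob} to $F^{v_x,s}$ on an interval $\Sigma_x\subset\Sigma$ of length $2^{-4l}$ containing $s_x$. Estimate the first integral by \eqref{key}. Estimate the second by applying \eqref{sob} again, on a component of $\Sigma$. This gives
\begin{align*}
O_lf(x)\lesssim{}&K\sup_{s\in\Sigma_x}G(F^{v_x,s})(x)+2^{4l}\int_\Sigma\sup_nR_{n,s}(x)\,ds\\
&+2^{-4l}\sum_{\mu=1,2}\int_\Sigma\sup_n(\partial_s^\mu F^{n,s})^*(x)\,ds.
\end{align*}
Take $K=C\sqrt l$ with $C$ large. By \eqref{key} and \eqref{crude}, the last two terms have norm $O(\|f\|_p)$.

For the first term, let $b=s'2^n$ be a constant with $|s-s'|\le2^{-l}$. On the range of integration, $|s2^n-b||\gamma(t)|\le2^{1-k}$. So $|T_j^{s2^n}f^l_{j,k}|\lesssim A_j^bM_2f^l_{j,k}$ everywhere. Since $A_j^b$ is convolution with a positive measure, Minkowski's inequality gives $\MM A_j^bg\le A_j^b\MM g$. Evaluating at $x$, with $b=u(x)$, we obtain
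$$\sup_{s\in\Sigma_x}G(F^{v_x,s})(x)\lesssim\Big(\sum_{j\ge1,\,k}\big(A_j^u\MM f^l_{j,k}(x)\big)^2\Big)^{1/2}.$$
By \eqref{vv} and \eqref{LP}, this has norm $O(\|f\|_p)$.
\end{proof}

\section{The proofs of the main theorems}

It remains to treat the first term of \eqref{dec}. Write
$$\sigma^0_{j,s}(a,\eta)=\sigma_j(a,0)\varphi(\eta)+\varphi(a)\sigma_j(0,s\eta)+e_{j,s}(a,\eta).$$
Since $\sigma_j(0,0)=0$, the function $e_{j,s}$ vanishes on both coordinate axes.

\begin{lemma}\label{error}
For $1<p<\infty$,
$$\Big\|\sup_{n,s,J}\Big|\sum_{j=1}^Je_{j,s}(t_jD_1,2^{n-j}D_2)f\Big|\Big\|_p\lesssim\|f\|_p.$$
\end{lemma}

\begin{proof}
The function $\partial_se_{j,s}$ has the same decay and vanishing properties as $e_{j,s}$. So by \eqref{sob} we may fix $s$. Decompose $e_{j,s}$ by the factors $\psi(2^{-l_1}a)\psi(2^{-l_2}\eta)$, with $l_1,l_2\in\Z$. The $C^4$ norm of $e_{j,s}(2^{l_1}a,2^{l_2}\eta)\psi(a)\tilde\psi(\eta)$ is $O(2^{-|l_1|-|l_2|})$. Hence the corresponding piece of the $j$th term is $O(2^{-|l_1|-|l_2|}\MM f^{l_1}_{j,k})$, where $k=j-n+l_2$. It has spectrum in $\{|\xi_2|\simeq2^k\}$. Apply \eqref{key} with $K=1$ and $\nu=n$, then \eqref{LP}, and sum in $l_1,l_2$.
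\end{proof}

The other two symbols give the operators $T_j^0P_{\le j-n}$ and $\varphi(t_jD_1)\Gamma_j^{s2^n}$, where
$$\Gamma_j^bf(x)=\int f(x_1,x_2-b\gamma(t))\,\psi(2^j\gamma(t))\,\frac{dt}t.$$
We treat them together. Let $(U_j,V_j^{n,s})$ be either of the pairs
\begin{equation}\label{pairs}
\Big(\sum_{1\le i<j}T_i^0,\ P_{j-n}\Big),\qquad\Big(\varphi(t_jD_1),\ \Gamma_j^{s2^n}\Big).
\end{equation}
Here $U_j$ acts in $x_1$ and $V_j^{n,s}$ acts in $x_2$. Put $U^*f=\sup_j|U_jf|$, so that $U^*f\lesssim\mathsf H_1f+M_1f$. For the first pair, summation by parts gives
\begin{equation}\label{abel}
\sum_{j=1}^JT_j^0P_{\le j-n}f=P_{\le J-n}U_{J+1}f-\sum_{j=1}^JU_jV_j^{n,s}f,
\end{equation}
and the first term on the right is $O(M_2U^*f)$. For either pair, define
$$\Pi f(x)=\sup_{J\le J_0}\Big|\sum_{j=1}^JU_jV_j^{n,s}f(x)\Big|\quad\text{evaluated at }(n,s)=(v_x,s_x).$$
The following three lemmas hold for every $1<p<\infty$.

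\begin{lemma}\label{modelB}
For the representation with $v_x=\lfloor\log_2|u(x)|\rfloor$, both pairs satisfy
$$\|\Pi f\|_p\lesssim\sqrt{\log(2+\cB(u))}\,\|f\|_p.$$
\end{lemma}

\begin{lemma}\label{modelN}
If $\gamma$ is as in Theorem \ref{general}(b), there is a representation for which both pairs satisfy
$$\|\Pi f\|_p\lesssim\sqrt{\log\log(10+\cN(u))}\,\|f\|_p.$$
\end{lemma}

\begin{lemma}\label{lower}
For every large integer $d$ there is a bounded function $u$ with $\|u\|_{\lip}\le\exp(3^d)$ and $\|H_u\|_{p\to p}\gtrsim\sqrt d$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{general}]
On $\{u=0\}$ we have $H_u^*f\le2\mathsf H_1f$. In general, given $\varepsilon$, choose $J$ with $2^{-J-1}<\gamma(\varepsilon)\le2^{-J}$. Then $\sum_{j=1}^J\psi(2^j\gamma(t))$ differs from $\one_{\varepsilon<|t|<1}$ only where $|t|\le1$ and either $|t|\simeq\varepsilon$ or $|t|\simeq1$. Therefore
$$H_u^*f\le\sup_J\Big|\sum_{j=1}^JT_j^uf\Big|+C\cM_uf.$$
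Lemma \ref{boot} controls the last term. In the first term insert \eqref{dec}. The oscillatory part is at most $\sum_lO_lf$, which is controlled by Lemma \ref{osc}. The rest is controlled by Lemma \ref{error}, the identity \eqref{abel}, and Lemma \ref{modelB} or \ref{modelN}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
We suppress $x_1$ where convenient.

(a) Let $y<z$. The quantity $z-y-\gamma(t)(u(z)-u(y))$ does not vanish for $|t|<1$, so it is positive. Hence $u(z)-u(y)\le z-y$, and for odd $\gamma$ also $|u(z)-u(y)|\le z-y$. In either case the quantity is at least $(1-|\gamma(t)|)(z-y)$. Thus the inverse of $y\mapsto y-u(y)\gamma(t)$ is Lipschitz, with constant at most $(1-|\gamma(t)|)^{-1}\lesssim(1-|t|)^{-1}$. By Minkowski's inequality,
$$\cA_q(u)\lesssim\sup_{0<\varrho\le1}\frac1\varrho\int_0^\varrho(1-t)^{-1/q}\,dt\lesssim1,\qquad q>1.$$
For odd $\gamma$, apply \eqref{lipBN} and Theorem \ref{general}(a).

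For even $\gamma$, the function $u(y)-y$ is nonincreasing. On an interval of length $\lambda/4$, $u$ is therefore within $\lambda/4$ of a monotone function $g$. A $\lambda$-crossing inside that interval meets both the interval $\{|g|\le5\lambda/4\}$ and its complement. So there are at most two disjoint ones. Dividing an interval of length $\lambda$ into four parts gives $\cN(u)\le4\cdot2+3$, and Theorem \ref{general}(b) applies.

(b) On a compact interval $I$, let $g$ be the affine function that agrees with $u$ at the endpoints. Apply the Zygmund condition at a maximum point of $|u-g|$, with $h$ the distance to the nearer endpoint. This gives $|u-g|\le L|I|$ on $I$. So $\log(|u|+|I|)$ and $\log(|g|+|I|)$ differ by at most $\log(1+L)$. The latter has mean oscillation $O(1)$, because $\log|y|\in{\rm BMO}$ and $z\mapsto\log(e^z+|I|)$ is $1$-Lipschitz. Hence $\cB(u)\lesssim\log(2+L)$.

(c) A dilation in $x_1$ conjugates the transform over $|t|<R$ to $H_{u_R}$, where $u_R(x)=R^\kappa u(Rx_1,x_2)$. In the first case $\cN(u_R)\le3d$. In the second case $u_R$ satisfies the hypothesis of (a). Let $R\to\infty$.

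(d) Sufficiency follows from Theorem \ref{general}(a). For necessity, write $0\le f\in C_c^\infty$ as $\sum f_i$, where the $f_i\ge0$ are smooth and supported in boundedly overlapping vertical strips of width $\varrho/4$. Then
$$\frac1\varrho\int_{\varrho/2\le|t|\le\varrho}f_i(x_1-t,x_2-u(x)\gamma(t))\,dt\le|H_uf_i(x)|.$$
Indeed, if the left side is nonzero, all $t$ contributing to $H_uf_i(x)$ have the same sign. For each $x$ this happens for only $O(1)$ indices $i$. Take $p$th powers, integrate, and sum in $i$. Adding the estimates for $\varrho,\varrho/2,\dots$ with geometric weights gives $\cA_p(u)\lesssim\|H_u\|_{p\to p}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The upper bounds follow from \eqref{lipBN}, Theorem \ref{general}(a) and Corollary \ref{cor}(a). The lower bound in (a) follows from Lemma \ref{lower} for large $L$, and from $u=0$ for bounded $L$.

For the counterexample in (b) we adapt Stein's example for circular means. Choose $t_*\in(0,1)$ with $\gamma(t_*)>1/L$. The function $u(x)=x_2/\gamma(x_1)$ is $L$-Lipschitz on a small disc about $(t_*,0)$ contained in $\{t_*/2<x_1<1\}$. Extend it to $\R^2$ with the same constant. For $x$ in the disc, the curve passes through the origin at $t=x_1$. The function
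$$f(y)=|y|^{-1}\big(\log(1/|y|)\big)^{-1}\one_{\{|y|<t_*/2\}}$$
lies in $L^p$ for $p\le2$. Its integral along each of these curves is $+\infty$, and only positive $t$ contribute. Approximating $f$ from below by smooth functions shows that $H_u$ is unbounded.
\end{proof}

\section{Proof of Lemma \ref{modelB}}

We begin with estimates that will also be used in Section 7. Put $k=j-n$. The multiplier of $V_j^{n,s}$ has the form $\theta(2^{-k}\xi_2)$, where $\theta(0)=0$, and $\theta$ and its derivatives are $O((1+|\eta|)^{-99})$. So the kernel of $V_j^{n,s}\tilde\psi(2^{-k-l}D_2)$ is bounded by
$$C\min(2^l,2^{-3l})\,2^{k+l}(1+2^{k+l}|y|)^{-2}.$$
It follows that
\begin{equation}\label{V}
\sup_{|z|\le2^{-k}}|V_j^{n,s}P_{k+l}g(x_1,x_2+z)|\lesssim2^{-|l|}M_2P_{k+l}g(x).
\end{equation}
The same holds for $\partial_sV_j^{n,s}$.

Fix $s$, and let $V_j^n$ denote either $V_j^{n,s}$ or $\partial_sV_j^{n,s}$. Let $F^n$ be the sequence with entry $U_jV_j^nf$ at $k=j-n$, for $1\le j\le J_0$, and let $Y^n=\sum_kF^n_k$. By \eqref{V}, uniformly in $n$,
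$$b_k(F^n)\lesssim\tilde b_k:=\sum_l2^{-|l|/2}\MM U^*P_{k+l}f.$$
Put $\tilde G=(\sum_k\tilde b_k^2)^{1/2}$. The vector valued maximal inequalities and the Littlewood--Paley inequality give $\|\tilde G\|_p\lesssim\|f\|_p$. By Lemma \ref{compare},
\begin{equation}\label{common}
\sup_{n,i}\Big|E_iY^n-\sum_{k\le i}F_k^n\Big|+\Big(\sum_i\sup_n|\Delta_iY^n|^2\Big)^{1/2}\lesssim\tilde G.
\end{equation}

We now prove the lemma. By \eqref{sob}, it suffices to estimate $(F^{v_x})^*(x)$ for fixed $s$. Since $F_k^n=0$ for $k\le-n$, \eqref{common} gives
$$(F^n)^*\le\sup_{i\ge-n}|(E_i-E_{-n})Y^n|+C\tilde G.$$
On each vertical line, $v=\lfloor\log_2|u|\rfloor$ satisfies $v_I=\log_2(|u|+|I|)+O(1)$. So Lemma \ref{select} applies with $B\simeq2+\cB(u)$. Together with \eqref{common}, it gives the required bound.\qed

\section{Proof of Lemma \ref{modelN}}

Assume $\cN=\cN(u)<\infty$. We first choose the representation. Fix $x_1$, and call a dyadic interval $Q$ \emph{good} if
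$$|Q|<\operatorname*{ess\,sup}_Q|u|\le8\operatorname*{ess\,inf}_Q|u|.$$
Its \emph{level} is the integer $n$ with $2^n<\operatorname{ess\,sup}_Q|u|\le2^{n+1}$. Thus $|Q|\le2^n$. The good intervals containing a given one have bounded length, so each lies in a maximal one. We use the following observation.
\begin{quote}
$(*)$ If a dyadic interval of length at most $2^{n-1}$ meets $\{2^n<|u|\le2^{n+1}\}$ and is not good, then it is a $2^{n-1}$-crossing or a $2^{n+1}$-crossing.
\end{quote}
Indeed, otherwise $2^{n-1}<|u|<2^{n+2}$ on the interval, and it would be good.

Within a bounded interval, consider the points of $\{2^n<|u|\le2^{n+1}\}$ that lie in no good interval. By $(*)$ they are covered by a bounded number of arbitrarily short intervals. Hence the maximal good intervals partition $\{u\ne0\}$ up to a null set. Let $Q_x$ be the one containing $x_2$, and let $v_x$ be its level. Then $u(x)2^{-v_x}\in\Sigma$ almost everywhere. These choices are measurable, since the essential bounds over each dyadic interval are measurable in $x_1$. Define $m_x\ge0$ by $|Q_x|=2^{v_x-m_x}$.

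Apply $(*)$ to the parents of maximal good intervals. For $i\ge1$ and dyadic $I$ with $|I|\le2^{n-1}$, at most $2\cN$ of the relevant parents of length $2^{1-i}|I|$ lie in $I$. Therefore
\begin{equation}\label{count}
|\{x_2\in I:v_x=n,\ |Q_x|=2^{-i}|I|\}|\le4\cN2^{-i}|I|.
\end{equation}

Put $i_0=\lceil2\log_2(2+\cN)\rceil$. At a point $x$, write $m=m_x$ and $V_j=V_j^{v_x,s_x}$. With all sums restricted to $1\le j\le J$, we have
\begin{equation}\label{four}
\begin{split}
\sum_jU_jV_jf={}&\sum_{j\le m}U_mV_jf+\sum_{j>m}U_jV_jf\\
&-\sum_{m-i_0\le j\le m}(U_m-U_j)V_jf-\sum_{j<m-i_0}(U_m-U_j)V_jf.
\end{split}
\end{equation}
We bound the supremum over $J$ of each of the four terms.

\smallskip
\emph{The first term.} For the first pair in \eqref{pairs}, the sum telescopes and is $O(M_2U^*f)$. For the second pair it vanishes if $\gamma$ is even. If $\gamma$ is odd, define $w$ by $w(\gamma(t))=\gamma(t)/(t\gamma'(t))$. Then
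$$\sum_{j=1}^J\Gamma_j^bf(x)=\int f(x_1,x_2-by)\big(\varphi(2y)-\varphi(2^{J+1}y)\big)w(|y|)\,\frac{dy}y.$$
The factor multiplying $f\,dy/y$ is even and has variation $O(1)$, so the integral is $O(\mathsf H_2f)$. The first term is therefore $O(M_1\mathsf H_2f)$. This is the only use of the additional assumption on $\gamma$.

\smallskip
For the other three terms we use \eqref{sob} to fix $s$, and we adopt the notation of Section 6.

\smallskip
\emph{The second term.} Let $Q$ be a maximal good interval of level $n$ and length $2^{-k}$. By \eqref{common}, the term is bounded on $Q$ by $E^*(\one_Q(Y^n-E_kY^n))+C\tilde G$. By Lemma \ref{remainder} with $K=1$ and \eqref{common}, its $p$th power has integral $O(\int_Q\tilde G^p)$ over $Q$. Summing over the disjoint intervals $Q$ and integrating in $x_1$ gives the bound $O(\|f\|_p)$.

\smallskip
\emph{The third term.} Put $U_j'=U_{j+1}-U_j$. This is convolution with a smooth bump of mean zero at scale $t_j$. By Khintchine's inequality and the Mikhlin theorem in each variable,
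\begin{equation}\label{LP2}
\sq{\sum_{j\ge1,\,k}(\MM U_j'P_kf)^2}\lesssim\|f\|_p.
\end{equation}
For $n\in\Z$ and $m\ge1$, let $F^{n,m}$ have entry $(U_m-U_j)V_j^nf$ at $k=j-n$, for $\max(1,m-i_0)\le j\le m$. By \eqref{V}, we have $G(F^{n,m})\lesssim\tilde G$. Next, expand $U_m-U_j=\sum_{j\le j'<m}U_{j'}'$. There are at most $i_0$ terms, and each $j'$ occurs for at most $i_0^2$ pairs $(m,j)$. So \eqref{V}, the Cauchy--Schwarz inequality and \eqref{LP2} give
$$\sq{\sum_{n,m}G(F^{n,m})^2}\lesssim i_0^{3/2}\|f\|_p.$$
Now \eqref{key}, with $K=C\sqrt{\log i_0}$, yields
$$\big\|\sup_{n,m}(F^{n,m})^*\big\|_p\lesssim\sqrt{\log i_0}\,\|f\|_p\simeq\sqrt{\log\log(10+\cN)}\,\|f\|_p.$$

\smallskip
\emph{The fourth term.} It is at most $\sum_{i>i_0}W_if$, where
$$W_if(x)=\one_{m>i}\,|(U_m-U_{m-i})V^n_{m-i}f(x)|\quad\text{evaluated at }(n,m)=(v_x,m_x).$$
Expanding $U_m-U_{m-i}$ gives $W_if\lesssim iM_1M_2f$. For the $L^2$ norm, let $m>i$ and let $I\supset Q_x$ be the dyadic interval with $|I|=2^i|Q_x|=2^{-k}$. Then $k=m-i-n$ and $|I|\le2^{n-1}$. By \eqref{V},
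$$W_if(x)^2\lesssim i\sum_{j'=k+n}^{k+n+i-1}\inf_{y\in I}d_{j',k}(x_1,y)^2,\qquad d_{j',k}=\sum_l2^{-|l|}M_2U_{j'}'P_{k+l}f.$$
Integrate over the set in \eqref{count}, and sum in $n$ and $I$. For fixed $I$, each $j'$ occurs for at most $i$ values of $n$. By \eqref{LP2}, for $i>i_0$,
$$\|W_if\|_2^2\lesssim i^2\cN2^{-i}\sum_{j',k}\|d_{j',k}\|_2^2\lesssim i^22^{-i/2}\|f\|_2^2.$$
Interpolation gives $\|W_if\|_p\lesssim i2^{-\delta i}\|f\|_p$, which is summable. This completes the estimate of \eqref{four}.\qed

\section{Proof of Lemma \ref{lower}}

For a constant $b$, and for either parity of $\gamma$, the multiplier of $H_b+H_{-b}$ is $-4i\mu(\xi_1,b\xi_2)$, where
$$\mu(a,\eta)=\int_0^1\sin(at)\cos(\eta\gamma(t))\,\frac{dt}t.$$
Let $R$ be large, $a\ge R^{1/\beta}/2$, $\eta>0$ and $z=\eta\gamma(1/a)$. We claim that
\begin{equation}\label{mu}
\mu(a,\eta)=\frac\pi2+O(R^{-c})\ \text{ if }z\lesssim R^{-1},\qquad\mu(a,\eta)=O(R^{-c})\ \text{ if }z\gtrsim R.
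\end{equation}
By van der Corput's lemma on dyadic intervals and \eqref{power}, the part of the integral over $[\varrho,1]$ is $O((a\varrho+\eta\gamma(\varrho))^{-1/2})$. Put $\Lambda=R^{1/(2\beta)}$. In the first case take $\varrho=\Lambda/a$. The integral over $[0,\varrho]$ is $\pi/2+O(\Lambda^{-1}+\eta\gamma(\varrho))$, and $\eta\gamma(\varrho)\le z\Lambda^\beta\lesssim R^{-1/2}$. In the second case take $\varrho=1/(\Lambda a)$. The integral over $[0,\varrho]$ is $O(\Lambda^{-1})$, and $\eta\gamma(\varrho)\ge z\Lambda^{-\beta}\gtrsim R^{1/2}$. This proves \eqref{mu}.

We now build a tree of functions as in \cite{Ka}, keeping track of the size of all frequencies. We work on $(\R/2\pi\Z)^2$ with normalized measure. Put $\epsilon=8^{-d}$ and $R=2^{C_1d}$, where $C_1$ is a large integer depending on $\gamma$. In particular $R^{-c}\le\epsilon$.

Consider words in the letters $\pm1$. A word $\tau$ of length $|\tau|<d$ is a \emph{node}, and a word $\omega$ of length $d$ is a \emph{leaf}. Write $\tau|i$ for the initial segment of length $i$. For every word put $\ell(\tau)=\sum_{i\le|\tau|}\tau_i2^{d-i}$. This is even for nodes and odd for leaves, and $|\ell(\tau)|<2^d$. Moreover,
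\begin{equation}\label{order}
\ell(\omega|i)<\ell(\omega)\quad\Longleftrightarrow\quad\omega_{i+1}=1,\qquad0\le i<d.
\end{equation}
For a node $\tau$ set $n_\tau=2^{d+2}(|\tau|+1)$ and
$$\zeta_\tau=\Big(\big\lceil1/\gamma^{-1}(R^{\ell(\tau)-n_\tau})\big\rceil,\ R^{n_\tau}\Big)\in\Z^2,$$
where $\gamma^{-1}$ is the positive inverse. By \eqref{power}, the first coordinate is at least $R^{1/\beta}$, and $|\zeta_\tau|\le R^{Cd2^d}$. If $C_1$ is large, then on passing from a node to a child node both coordinates grow by a factor of at least $10\epsilon^{-2}$.

Let $\chi_{\pm1}$ be the Fej\'er mean of degree $\epsilon^{-2}$ of $\one_{\{\pm\cos\theta>0\}}$. These two functions are nonnegative and sum to $1$. They approximate the indicators with $L^1$ error $O(\epsilon)$. For each word define
$$\rho_\tau(x)=\prod_{0\le i<|\tau|}\chi_{\tau_{i+1}}(\zeta_{\tau|i}\cdot x),\qquad\Omega_\tau=\{x:\tau_{i+1}\cos(\zeta_{\tau|i}\cdot x)>0\text{ for }0\le i<|\tau|\}.$$
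Then $\sum_{|\tau|=i}\rho_\tau=1$ for each $i$, and $\|\rho_\tau-\one_{\Omega_\tau}\|_1\lesssim d\epsilon$. For a node $\tau$, each coordinate of each frequency of $\rho_\tau$ is, in absolute value, at most half the corresponding coordinate of $\zeta_\tau$. Put
$$f(x)=\sum_{|\tau|<d}\rho_\tau(x)e^{i\zeta_\tau\cdot x}.$$
The sum over each generation is bounded by $1$, and the generations have lacunary spectra in $\xi_2$. By the Littlewood--Paley inequality, $\|f\|_p\lesssim\sqrt d$.

For a leaf $\omega$ let $b_\omega=R^{-\ell(\omega)}$. On the spectrum of the term indexed by $\tau$, we have $b_\omega\xi_2\gamma(1/\xi_1)\simeq R^{\ell(\tau)-\ell(\omega)}$. The exponent is a nonzero integer. By \eqref{mu} and Parseval's identity,
\begin{equation}\label{approx}
\Big\|\mu(D_1,b_\omega D_2)f-\frac\pi2\sum_{|\tau|<d,\ \ell(\tau)<\ell(\omega)}\one_{\Omega_\tau}e^{i\zeta_\tau\cdot x}\Big\|_1\lesssim d2^d\epsilon.
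\end{equation}
On $\Omega_\omega$ only the initial segments of $\omega$ contribute to this sum. By \eqref{order}, its real part there equals
$$\Xi(x)=\sum_{|\tau|<d}\one_{\Omega_\tau}(x)\big(\cos(\zeta_\tau\cdot x)\big)_+.$$
The spectrum of $\rho_\tau$ contains no nonzero integer multiple of $\zeta_\tau$. Hence $\int\rho_\tau(\cos(\zeta_\tau\cdot x))_+=\pi^{-1}\int\rho_\tau$. It follows that $\int\Xi=d/\pi+O(d2^d\epsilon)$. Also $0\le\Xi\le d$.

Define $\Omega_\omega'\subset\Omega_\omega$ by replacing ``$>0$'' with ``$\ge\epsilon$''. The complement of $\Omega'=\bigcup_\omega\Omega_\omega'$ has measure $O(2^d\epsilon)$. As periodic subsets of $\R^2$, distinct sets $\Omega_\omega'$ are at distance at least $2\epsilon/\max_\tau|\zeta_\tau|$. So the function equal to $b_\omega$ on each $\Omega_\omega'$ extends to a bounded function $u$ on $\R^2$ with
$$\|u\|_{\lip}\le\epsilon^{-1}R^{2^d}\max_\tau|\zeta_\tau|\le\exp(Cd^22^d)\le\exp(3^d)$$
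for large $d$. Summing \eqref{approx} over the $2^d$ leaves, we obtain
$$\frac14\int_{\Omega'}|H_uf+H_{-u}f|\ge\frac\pi2\int_{\Omega'}\Xi-O(d4^d\epsilon)=\frac d2-o(1).$$

Finally, multiply $f$ by a smooth cutoff between $0$ and $1$ that equals $1$ on $[-T,T]^2$ and is supported in $[-2T,2T]^2$. Since $u$ is bounded, for large $T$ this does not change $H_{\pm u}f$ on $[-T/2,T/2]^2$. Comparing $L^p$ norms gives
$$\|H_u\|_{p\to p}+\|H_{-u}\|_{p\to p}\gtrsim d/\sqrt d.$$
Thus $u$ or $-u$ has the required properties.\qed

\end{document}
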